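\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\hM}{\widehat M}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}

\title{Sharp conditions for the entropy phase transition\\ of branching random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brieussel, Kaiser, Kl\"otzer and Sava-Huss proved that the empirical distributions of a branching random walk on a countable group have asymptotic entropy $\min(\log\rho,h)$, where $\rho$ is the mean of the offspring number $N$ and $h$ is the Avez entropy. They assume that $N\ge1$ has finite variance. For $1<\rho<\infty$ and $0<h<\infty$, we show that their formula holds on survival if and only if $\log t\cdot\E[N\one_{\{N>t\}}]\to0$. This condition is strictly weaker than $L\log L$. At its borderline we compute the limit, which can take any value between $0$ and $\min(\log\rho,h)$. We also treat step distributions of infinite entropy. Finally, we prove their conjecture on R\'enyi entropies of order $\alpha>1$ under the optimal moment assumption, and give a partial answer for $\alpha<1$.
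\end{abstract}

\section{Introduction}

Let $G$ be a countable group, $\mu$ a probability measure on $G$, and $\pi$ the law of an $\mathbb N_0$-valued random variable $N$ with mean $\rho\in(1,\infty)$. The branching random walk $\mathrm{BRW}(G,\pi,\mu)$ starts with one particle at the identity. Each particle is replaced by an independent $\pi$-distributed number of children, and each child is displaced from its parent by an independent $\mu$-distributed step. Let $M_n(x)$ be the number of particles at $x$ in generation $n$ and let $Z_n$ be the size of that generation. On the event of survival we study the empirical distributions $\hM_n=M_n/Z_n$. We write $\lambda=\log\rho$ throughout.

Candellero-Hutchcroft \cite{CH} and Kaimanovich-Woess \cite{KW} studied the convergence of $\hM_n$ to a random measure on a boundary of the state space. In \cite[Section 6.3]{KW} it is asked how the Shannon entropy $H(\hM_n)$ grows. For a single random walk $(Y_n)$ with steps $\mu$, the corresponding growth rate is the Avez entropy $h=\lim_nH(\mu^{*n})/n$; see \cite{Avez,Der,KV}. Brieussel-Kaiser-Kl\"otzer-Sava-Huss \cite[Theorem 1]{BKKS} proved that
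\begin{equation}\label{eq:BKKS}
\lim_{n\to\infty}\frac{H(\hM_n)}{n}=h_*:=\min(\lambda,h)\qquad\text{almost surely,}
\end{equation}
provided that $H(\mu)<\infty$, $\pi(0)=0$ and $\E[N^2]<\infty$. To our knowledge this is the strongest result available.

Some restriction on the tail of $N$ is to be expected. A\"id\'ekon \cite{Aid} showed that the uniform measure on the boundary of a Galton-Watson tree has dimension zero whenever $\E[N\log^+N]=\infty$, because a typical ray then passes through infinitely many exponentially large families. Such families also affect the entropy, but the threshold turns out to be different. Set
\[
T(s)=\rho^{-1}\E\big[N\one_{\{N>e^s\}}\big],\qquad \bar\kappa=\limsup_{s\to\infty}sT(s)\in[0,\infty].
\]
Thus $\bar\kappa=0$ means that $\log t\cdot\E[N\one_{\{N>t\}}]\to0$ as $t\to\infty$. Our main result is that this condition is necessary and sufficient for \eqref{eq:BKKS}.

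\begin{theorem}[Shannon entropy]\label{thm:main}
Let $1<\rho<\infty$, $H(\mu)<\infty$ and $h>0$. The following holds almost surely on survival.
\begin{enumerate}
\item \textbf{Light tails.} If $\bar\kappa=0$, then $\lim_nH(\hM_n)/n=h_*$.
\item \textbf{Heavy tails.} If $\bar\kappa>0$, then $\liminf_nH(\hM_n)/n<h_*$. If $\bar\kappa=\infty$, this lower limit is $0$.
\item \textbf{Borderline tails.} If $sT(s)\to\kappa\in(0,\infty)$, then
\[
\lim_{n\to\infty}\frac{H(\hM_n)}{n}=\int_0^{h_*}e^{-\kappa J(u)}\,du,\qquad
J(u)=\int_{1-u/h}^1\Big(\frac1{\lambda t+h(1-t)-u}-\frac1{\lambda t}\Big)dt .
\]
\end{enumerate}
\end{theorem}

The $L\log L$ condition $\E[N\log^+N]<\infty$ implies $\bar\kappa=0$. The converse fails for $\pi(j)\sim c/(j^2(\log j)^2\log\log j)$. So \eqref{eq:BKKS} persists for some laws for which $Z_n/\rho^n\to0$ and the uniform measure has dimension zero. Case (iii) occurs for $\pi(j)\sim c/(j\log j)^2$, with $\kappa=c/\rho$. Since $0<J<\infty$ on $(0,h_*)$, the limit in (iii) decreases continuously from $h_*$ to $0$ as $\kappa$ runs from $0$ to $\infty$.

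The next result removes the assumption on $\mu$ and gives an error term. Define the deterministic sequence
\[
\mathcal E_n=\E\Big[\min_{0\le k\le n}\big(\lambda k-\log\mu^{*(n-k)}(Y_k^{-1}Y_n)\big)\Big].
\]

\begin{theorem}[Arbitrary step distributions]\label{thm:general}
Let $1<\rho<\infty$ and let $\mu$ be any probability measure on $G$. The following holds almost surely on survival.
\begin{enumerate}
\item If $\bar\kappa=0$, then $H(\hM_n)=\mathcal E_n+o(n)$. In this case $H(\hM_n)/n\to\lambda$ if and only if $\Pp(\mu^{*n}(Y_n)\ge e^{-cn})\to0$ for every $c<\lambda$.
\item If $\E[N^{1+\varepsilon}]<\infty$ for some $\varepsilon>0$, then $H(\hM_n)=\mathcal E_n+O(\log n)$.
\end{enumerate}
\end{theorem}

We turn to the R\'enyi entropies $H_\alpha$. The limits $h_\alpha=\lim_nH_\alpha(\mu^{*n})/n$ were introduced by Golubeva-Pan-Tamuz \cite{GPT}. The last section of \cite{BKKS} conjectures that $H_\alpha(\hM_n)/n\to\min(\lambda,h_\alpha)$ for all $\alpha\ge1$. With the convention $1/\infty=0$, put
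\[
\gamma=\sup\{p\ge1:\E[N^p]<\infty\},\qquad c_\alpha=\frac{1-1/\min(\alpha,\gamma)}{1-1/\alpha}\in[0,1].
\]

\begin{theorem}[R\'enyi entropies of order above one]\label{thm:above}
Let $1<\rho<\infty$, let $\mu$ be arbitrary and let $\alpha\in(1,\infty]$. Almost surely on survival,
\[
\liminf_{n\to\infty}\frac{H_\alpha(\hM_n)}n=\min(c_\alpha\lambda,h_\alpha),\qquad
\limsup_{n\to\infty}\frac{H_\alpha(\hM_n)}n\le\min(\lambda,h_\alpha).
\]
In particular, $H_\alpha(\hM_n)/n\to\min(\lambda,h_\alpha)$ if and only if $\gamma\ge\alpha$ or $h_\alpha\le c_\alpha\lambda$. If $\gamma<\infty$ and $\log\Pp(N>t)/\log t\to-\gamma$, then the lower limit is a limit.
\end{theorem}

Hence the conjecture is true on every group when $N$ has all moments of order below $\alpha$. If $\gamma<\alpha$, it fails for simple random walk on a free group of large rank, where $h_\alpha\ge\lambda$. In particular, a second moment does not suffice when $\alpha>2$. If $N$ has all moments and $\mu$ is symmetric with spectral radius $r$, the case $\alpha=\infty$ reads $\max_xM_n(x)=\max(1,\rho r)^ne^{o(n)}$, as predicted in \cite{BKKS}.

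For $\alpha<1$, the authors of \cite{BKKS} expect a third, intermediate regime but state no conjecture. For finitely supported $\mu$, the function $\beta\mapsto h_\beta$ is continuous and nonincreasing on $[0,1]$, with $h_1=h$, and $\Lambda(\beta)=(1-\beta)h_\beta$ is convex there \cite[Theorem 1 and its proof]{GPT}.

\begin{theorem}[R\'enyi entropies of order below one]\label{thm:below}
Let $1<\rho<\infty$, let $\mu$ be finitely supported and let $0\le\alpha<1$. The following holds almost surely on survival.
\begin{enumerate}
\item \textbf{Small-$\rho$ regime.} If $\lambda\le h$, then $H_\alpha(\hM_n)/n\to\lambda$.
\item \textbf{Large-$\rho$ regime.} If $\lambda\ge-\Lambda'(\alpha+)$, then $H_\alpha(\hM_n)/n\to h_\alpha$.
\item \textbf{Intermediate regime.} If $\Lambda$ is differentiable at some $\beta\in(\alpha,1)$ with $\Lambda'(\beta)=-\lambda$, then $H_\alpha(\hM_n)/n\to((\beta-\alpha)\lambda+\Lambda(\beta))/(1-\alpha)$.
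\end{enumerate}
\end{theorem}

The three cases cover every $\rho$ when $\Lambda$ is differentiable on $(0,1)$. This holds for simple random walk on a nonabelian free group \cite[Theorem 3]{GPT}. The case $\alpha=0$ counts occupied sites; related counts on free groups were studied by Lai-Ma-Wang \cite{LMW}.

\paragraph{Proof ideas.}
The position of a particle can be described by naming its ancestor in some generation $k$ and then giving its displacement since time $k$. An ancestor is cheap to name if it has a large family. We show that $H(\hM_n)$ is the mean cost of the cheapest such description, up to $O(\log n)$ and with no assumption beyond $1<\rho<\infty$ (Theorem \ref{thm:formula}). To do so we condition on all family sizes. The genealogy then becomes an exchangeable model in the sense of Cannings \cite{Can}, and the ancestors of a uniformly chosen particle become independent size-biased picks. This is a conditional version of the spine of Lyons-Pemantle-Peres \cite{LPP}; see also \cite{Aid}. Theorem \ref{thm:main} is thereby reduced to counting large families along one line of descent. Theorem \ref{thm:above} rests on moment estimates in $\ell^\alpha(G)$. Theorem \ref{thm:below} uses an exponentially tilted version of the entropic tube and second moment argument of \cite{BKKS}.

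\begin{remark}
If $h=0$, then $H(\hM_n)/n\to0$ for every offspring law of finite mean, by Theorem \ref{thm:formula}. If $H(\mu)=\infty$, one cannot simply put $h=\infty$ in \eqref{eq:BKKS}. Take $G=\mathbb Z$ and $\mu(x)=c/(x(\log x)^2\log\log x)$ for $x\ge3$, so that $H(\mu)=\infty$. For each $\varepsilon>0$ we have $n\mu((e^{\varepsilon n},\infty))\to0$, hence $\Pp(Y_n\le ne^{\varepsilon n})\to1$ and $\Pp(\mu^{*n}(Y_n)<e^{-2\varepsilon n})\to0$. The terms $k=0$ and $k=n$ now give $\mathcal E_n=o(n)$. So the asymptotic entropy is $0$, even for binary branching.
\end{remark}

\textbf{Structure of the paper.} Section \ref{sec:prelim} fixes the notation and the construction of the process, and Section \ref{sec:aux} contains three lemmas. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:shannon}, and Theorems \ref{thm:above} and \ref{thm:below} in Section \ref{sec:renyi}. We end with the cases that remain open.

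\section{Preliminaries}\label{sec:prelim}

\textbf{Random walks.} Let $Y_n=\xi_1\cdots\xi_n$, with i.i.d.\ steps of law $\mu$. For $0\le k\le n$ put
\[
I_{k,n}=-\log\mu^{*(n-k)}(Y_k^{-1}Y_n)\ge0 .
\]
Then $I_{n,n}=0$, the variable $I_{k,n}$ has the law of $I_{0,n-k}$, and $I_{0,n}\le I_{0,k}+I_{k,n}$. If $H(\mu)<\infty$, then $I_{0,n}/n\to h$ almost surely \cite{Der}, \cite[Theorem 2.1]{KV}.

\textbf{Entropy.} For a probability measure $\nu$, with sums taken over its support, let
\[
H(\nu)=-\sum_x\nu(x)\log\nu(x),\qquad H_\alpha(\nu)=\frac{\log\sum_x\nu(x)^\alpha}{1-\alpha},\qquad H_\infty(\nu)=-\log\|\nu\|_\infty .
\]
These are additive on product measures and do not increase under push-forwards. Hence $h_\alpha=\inf_nH_\alpha(\mu^{*n})/n$, and this is finite for every $\mu$ when $\alpha>1$.

\textbf{Galton-Watson processes.} Let $\cS$ be the event of survival. The Seneta-Heyde theorem \cite{Sen,Hey} provides constants $a_n$ with $a_{n+1}/a_n\to\rho$ such that $Z_n/a_n$ has a finite positive limit almost surely on $\cS$. Therefore
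\begin{equation}\label{eq:SH}
Z_{n+1}/Z_n\to\rho\quad\text{and}\quad\log Z_n=\lambda n+o(n)\qquad\text{almost surely on }\cS .
\end{equation}
Under the $L\log L$ condition one may take $a_n=\rho^n$ \cite{KS}.

\textbf{Branching random walks.} We build the process in three stages. First take i.i.d.\ copies $N_{(k,i)}$ of $N$, and set
\[
Z_0=1,\qquad \T_k=\{k\}\times\{1,\dots,Z_k\},\qquad Z_{k+1}=\sum_{u\in\T_k}N_u .
\]
Second, independently for each $k$, choose the parent map $\T_{k+1}\to\T_k$ uniformly among the maps under which every $u$ has $N_u$ preimages. This gives a Galton-Watson tree $\T$ whose generations are listed in random order. Third, attach i.i.d.\ steps $\zeta_u$ of law $\mu$. For $v\in\T_n$ with ancestors $v_0,\dots,v_n=v$, put $X_v=\zeta_{v_1}\cdots\zeta_{v_n}$.

\textbf{A uniformly chosen particle.} We write $\Pp^*$ and $\E^*$ for probability and expectation given all the $N_{(k,i)}$. These variables determine $\cS$. Let $v$ be uniform in $\T_n$. Under $\Pp^*$, the ancestors $v_0,\dots,v_{n-1}$ are \emph{independent}, with
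\begin{equation}\label{eq:line}
\Pp^*(v_k=u)=N_u/Z_{k+1},\qquad u\in\T_k .
\end{equation}
The steps along the line of $v$ are i.i.d.\ and independent of the ancestors. We use the symbol $I_{k,n}$ also for the walk formed by these steps. Finally, put
\[
D_k=\log(Z_{k+1}/N_{v_k})\quad(0\le k<n),\qquad D_n=\log Z_n .
\]
All $D_k$ are nonnegative, and $D_0=0$.

\textbf{Assumptions.} The only standing assumption is $1<\rho<\infty$. In particular, $\pi(0)>0$ is allowed.

\section{Auxiliary results}\label{sec:aux}

The first lemma says that $I_{k,n}$ is nearly monotone in $k$.

\begin{lemma}\label{lem:info}
\begin{enumerate}
\item For $k\le l\le n$ we have $\E[e^{I_{l,n}-I_{k,n}}]\le1$. With probability tending to one, $I_{l,n}\le I_{k,n}+3\log n$ for all $k\le l\le n$.
\item If $H(\mu)<\infty$, then $n^{-1}\max_{k\le n}|I_{k,n}-h(n-k)|\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
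Given $Y_k^{-1}Y_l=x$, the expectation in (i) is the sum of $\mu^{*(n-k)}(xy)$ over $y$ in the support of $\mu^{*(n-l)}$. This is at most $1$. The second claim follows from Markov's inequality and a union bound.

For (ii), fix $m$ and let $k_j=\lfloor jn/m\rfloor$. Then $I_{k_j,n}/n\to h(1-j/m)$ in probability for $0\le j\le m$. By (i), with probability tending to one,
\begin{equation}\label{eq:grid}
I_{k_j,n}-3\log n\le I_{k,n}\le I_{k_{j-1},n}+3\log n\qquad\text{whenever }k_{j-1}\le k\le k_j .
\end{equation}
Now let $m\to\infty$.
\end{proof}

Next we estimate the proportion of generation $k+1$ that is born in large families. For $\beta>0$ let
\[
q_k(\beta)=\frac1{Z_{k+1}}\sum_{u\in\T_k}N_u\one_{\{N_u>e^{\beta k}\}}=\Pp^*(N_{v_k}>e^{\beta k}).
\]

\begin{lemma}\label{lem:families}
Almost surely on $\cS$, for every rational $\beta\in(0,\lambda)$ we have $q_k(\beta)\to0$ and
\[
\sum_{k=m}^{m'}q_k(\beta)=(1+o(1))\sum_{k=m}^{m'}\big(T(\beta k)-T(\log Z_k)\big)+o(1)
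\]
as $m\to\infty$, uniformly in $m'\ge m$.
\end{lemma}

\begin{proof}
By \eqref{eq:SH}, on $\cS$ there is a finite random $C$ such that $\sum_{k:Z_k<j}Z_k\le Cj$ and $\sum_{k:Z_k\ge j}Z_k^{-1}\le C/j$ for all $j\ge1$. Summing against $\pi(j)$ and $j^2\pi(j)$ respectively gives
\begin{equation}\label{eq:sums}
\sum_kZ_k\sum_{j>Z_k}\pi(j)\le C\rho,\qquad\sum_k\frac1{Z_k}\sum_{j\le Z_k}j^2\pi(j)\le C\rho .
\end{equation}
The first bound and the conditional Borel-Cantelli lemma show that $\max_{u\in\T_k}N_u\le Z_k$ for all large $k$. Put
\[
\Delta_k=\frac1{\rho Z_k}\sum_{u\in\T_k}\Big(N_u\one_{\{e^{\beta k}<N_u\le Z_k\}}-\sum_{e^{\beta k}<j\le Z_k}j\pi(j)\Big),
\]
with $\Delta_k=0$ after extinction. These are square integrable martingale differences. By the second bound in \eqref{eq:sums}, their conditional variances are summable on $\cS$. Hence $\sum_k\Delta_k$ converges almost surely on $\cS$. For large $k$ we also have $e^{\beta k}<Z_k$, so
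\[
\frac{Z_{k+1}}{\rho Z_k}\,q_k(\beta)=T(\beta k)-T(\log Z_k)+\Delta_k .
\]
Both claims follow, since $q_k(\beta)\ge0$ and its prefactor tends to $1$.
\end{proof}

We also need a form of Rosenthal's inequality \cite{Ros} whose first constant is close to one.

\begin{lemma}\label{lem:ros}
For $p>1$ and $\varepsilon>0$ there is a constant $C$ such that any finite family of independent nonnegative $U_i\in L^p$ satisfies
\[
\E\Big[\Big(\sum_iU_i\Big)^p\Big]\le(1+\varepsilon)\sum_i\E[U_i^p]+C\Big(\sum_i\E[U_i]\Big)^p .
\]
\end{lemma}

\begin{proof}
Let $S=\sum_iU_i$ and $\eta>0$. Apply $(a+b)^{p-1}\le(1+\eta)a^{p-1}+C_\eta b^{p-1}$ with $a=U_i$ and $b=S-U_i$. By independence,
\[
\E[S^p]=\sum_i\E[U_iS^{p-1}]\le(1+\eta)\sum_i\E[U_i^p]+C_\eta\E[S]\,\E[S^p]^{1-1/p}.
\]
Young's inequality bounds the last term by $\eta\E[S^p]+C'_\eta\E[S]^p$. Rearrange and take $\eta$ small.
\end{proof}

\section{Shannon entropy}\label{sec:shannon}

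\subsection{An entropy formula}

Theorems \ref{thm:main} and \ref{thm:general} both come from the following statement.

\begin{theorem}\label{thm:formula}
For every $\mu$ and every $\pi$ with $1<\rho<\infty$, almost surely on $\cS$,
\[
H(\hM_n)=\Psi_n+O(\log n),\qquad\text{where}\quad\Psi_n=\E^*\Big[\min_{0\le k\le n}(D_k+I_{k,n})\Big].
\]
\end{theorem}

We derive its consequences first and prove it in Section \ref{sec:proof}. Throughout, we fix family sizes in $\cS$ for which \eqref{eq:SH} and Lemma \ref{lem:families} hold. The minimum defining $\Psi_n$ lies in $[0,\log Z_n]$ and the one defining $\mathcal E_n$ lies in $[0,\lambda n]$. After division by $n$, convergence in probability therefore implies convergence of expectations.

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Fix a rational $0<\beta<\min(1,\lambda)$. Since $\bar\kappa=0$, Lemma \ref{lem:families} gives
\[
\sum_{\beta n\le k<n}q_k(\beta)\le(1+o(1))\,nT(\beta^2n)+o(1)\longrightarrow0 .
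\]
So $\log N_{v_k}\le\beta n$ for all such $k$, with $\Pp^*$-probability tending to one. For $k<\beta n$ we have $\log N_{v_k}\le\log Z_{k+1}\le\lambda\beta n+o(n)$. As $\beta$ can be arbitrarily small, \eqref{eq:SH} shows that $n^{-1}\max_{k\le n}|D_k-\lambda k|\to0$ in $\Pp^*$-probability. Hence $\Psi_n=\mathcal E_n+o(n)$.

Since $\mathcal E_n\le\E[\min(I_{0,n},\lambda n)]$, the convergence $\mathcal E_n/n\to\lambda$ forces $\Pp(I_{0,n}\le cn)\to0$ for every $c<\lambda$. Conversely, assume the latter and fix $c\in(0,\lambda)$. By \eqref{eq:grid}, with probability tending to one, for all $j$ and all $k_{j-1}\le k\le k_j$,
\[
\lambda k+I_{k,n}\ge\lambda k_{j-1}+c(n-k_j)-3\log n\ge cn(1-1/m)-o(n).
\]
Letting $m\to\infty$ and $c\uparrow\lambda$ gives $\mathcal E_n/n\to\lambda$.

(ii) Here $\log Z_k=\lambda k+O(1)$ by \cite{KS}. By Markov's inequality and Borel-Cantelli, almost surely $\sum_{u\in\T_k}N_u^{1+\varepsilon}\le k^2\rho^k$ for large $k$. By \eqref{eq:line}, this gives $\E^*[N_{v_k}^\varepsilon]=O(k^2)$. Jensen's inequality yields
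\[
|\Psi_n-\mathcal E_n|\le\E^*\Big[\max_{k<n}\log N_{v_k}\Big]+O(1)\le\frac1\varepsilon\log\sum_{k<n}\E^*[N_{v_k}^\varepsilon]+O(1)=O(\log n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Lemma \ref{lem:info}(ii) gives $\mathcal E_n/n\to\min_{t\in[0,1]}(\lambda t+h(1-t))=h_*$. Now apply Theorem \ref{thm:general}(i).

For the other two parts, Theorem \ref{thm:formula} and Lemma \ref{lem:info}(ii) give
\begin{equation}\label{eq:F}
\frac{H(\hM_n)}n=\E^*[F_n]+o(1),\qquad F_n=\frac1n\min_{0\le k\le n}\big(D_k+h(n-k)\big).
\end{equation}
The terms $k=0$ and $k=n$ show that $0\le F_n\le h_*+o(1)$.

(ii) Fix $\theta>1$. If $T(s)-T(\theta s)\le c/s$ for all large $s$, then summing over $s,\theta s,\theta^2s,\dots$ gives $\bar\kappa\le c/(1-1/\theta)$. Hence there is a sequence of values $s\to\infty$ along which
\[
\liminf s\big(T(s)-T(\theta s)\big)\ge(1-1/\theta)\bar\kappa .
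\]
For these $s$, let $n=\lceil\theta^3s/\lambda\rceil$ and $K=\{k:\theta^2s/\lambda\le k<n\}$. Choose a rational $\beta\in(\lambda\theta^{-4},\lambda\theta^{-3})$. For large $s$, every $k\in K$ satisfies $\beta k\le s$ and $\log Z_k\ge\theta s$. Since $\#K\sim\theta^2(\theta-1)s/\lambda$, Lemma \ref{lem:families} gives
\[
\liminf\sum_{k\in K}q_k(\beta)\ge b_\theta:=(\theta-1)^2\bar\kappa/\lambda>0 .
\]
The ancestors are independent. So with $\Pp^*$-probability at least $1-e^{-b_\theta}-o(1)$, some $k\in K$ has $N_{v_k}>e^{\beta k}$. On this event
\[
F_n\le\lambda-\beta+h(1-1/\theta)+o(1)\le\eta_\theta+o(1),\qquad\eta_\theta:=(\lambda+h)(1-\theta^{-4}).
\]
Take $\theta$ so close to $1$ that $\eta_\theta<h_*$. Then
\[
\liminf_n\E^*[F_n]\le\eta_\theta+(h_*-\eta_\theta)e^{-b_\theta}<h_* .
\]
If $\bar\kappa=\infty$, this bound equals $\eta_\theta$, which tends to $0$ as $\theta\downarrow1$.

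(iii) For $0<\beta<\lambda$ we now have $T(\beta k)-T(\log Z_k)=\kappa(1/\beta-1/\lambda)/k+o(1/k)$. Lemma \ref{lem:families} gives, for $0<a<b$,
\begin{equation}\label{eq:poisson}
\sum_{an\le k<bn}q_k(\beta)\longrightarrow\kappa\Big(\frac1\beta-\frac1\lambda\Big)_+\log\frac ba .
\end{equation}
This holds first for rational $\beta<\lambda$, and then for all $\beta>0$ by monotonicity in $\beta$.

Fix $u\in(0,h_*)$, put $t_0=1-u/h$, and consider the events $A_k=\{D_k+h(n-k)\le un\}$. They are empty for $k<t_0n$. The event $A_n$ is empty for large $n$. For $t_0n\le k<n$, \eqref{eq:SH} shows that
\[
A_k=\big\{\log N_{v_k}\ge k\big(\beta(k/n)+o(1)\big)\big\},\qquad\beta(t)=\frac{\lambda t+h(1-t)-u}t,
\]
where the $o(1)$ is uniform in $k$ and does not depend on $v$. The function $\beta(t)$ is continuous on $[t_0,1]$, with values in $(0,\lambda]$. Approximate it from above and from below by step functions. Then \eqref{eq:poisson} gives
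\[
\sum_{k<n}\Pp^*(A_k)\longrightarrow\kappa\int_{t_0}^1\Big(\frac1{\beta(t)}-\frac1\lambda\Big)\frac{dt}t=\kappa J(u).
\]
Moreover $\max_k\Pp^*(A_k)\to0$ by Lemma \ref{lem:families}. The $A_k$ are independent, so $\Pp^*(F_n>u)\to e^{-\kappa J(u)}$. Integrating over $u\in(0,h_*)$ and using \eqref{eq:F} completes the proof.
\end{proof}

\subsection{Proof of the entropy formula}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We work under $\Pp^*$, with $n$ so large that $Z_n>n^5$. Put $b=5\log n$. For $v\in\T_n$ define
\[
\tau=\max\{k:D_k\le b\},\qquad
g(v)=\min_{\tau\le k\le n}\big(\max(D_k,b)+I_{k,n}\big),\qquad
R(v)=\sum_{k=0}^ne^{-D_k-I_{k,n}} .
\]
The index $\tau$ exists because $D_0=0$, and $0\le g\le\log Z_n$. Let $\bar g=Z_n^{-1}\sum_{v\in\T_n}g(v)$. We compare $\Psi_n$ with $\E^*[\bar g]$, then $H(\hM_n)$ with $\bar g$, and finally $\bar g$ with $\E^*[\bar g]$.

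\emph{Step 1: the cost of truncating at $\tau$.} For $k\ge\tau$ we have $g-D_k-I_{k,n}\le b$. For $k<\tau$ we have $g-D_k-I_{k,n}\le b+I_{\tau,n}-I_{k,n}$. Since $\tau$ is independent of the steps, Lemma \ref{lem:info}(i) gives
\begin{equation}\label{eq:gR}
\E^*\big[e^{g(v)}R(v)\big]\le(n+1)n^5 .
\end{equation}
Let $f=\min_k(D_k+I_{k,n})$. Then $f\le g$ and $e^{-f}\le R$. By \eqref{eq:gR} and Jensen's inequality,
\[
\Psi_n\le\E^*[\bar g]\le\Psi_n+\log\big((n+1)n^5\big).
\]

\emph{Step 2: the upper bound.} Consider the probability measure
\[
Q(x)=\frac1{n+1}\Big(\hM_n(x)+\sum_{k<n}\sum_{u\in\T_k}\frac{N_u}{Z_{k+1}}\,\mu^{*(n-k)}(X_u^{-1}x)\Big).
\]
Keeping only the terms $u=v_k$, we get $(n+1)Q(X_v)\ge R(v)\ge e^{-g(v)}$. Since relative entropy is nonnegative,
\[
H(\hM_n)\le-\sum_x\hM_n(x)\log Q(x)\le\bar g+\log(n+1).
\]

\emph{Step 3: the lower bound.} Let $v'$ be a second, independent uniform element of $\T_n$. Let $\mathcal L$ be the $\sigma$-algebra generated by $v_0,\dots,v_n$ and their steps. Condition on $\mathcal L$ and trace the line of $v'$ backwards. If $v'_{k+1}\ne v_{k+1}$, then the step of $v'_{k+1}$ is an independent $\mu$-variable, and its parent is $u$ with probability
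\begin{equation}\label{eq:second}
\frac{N_u-\one_{\{u=v_k\}}}{Z_{k+1}-1}.
\end{equation}
So the last common ancestor of $v$ and $v'$ lies in generation $k<n$ with probability at most $N_{v_k}/Z_{k+1}=e^{-D_k}$. Given this, $X_{v'}=X_v$ has probability $e^{-I_{k,n}}$. Also $v'=v$ has probability $e^{-D_n}$. Thus
\[
\E^*[\hM_n(X_v)\mid\mathcal L]=\Pp^*(X_{v'}=X_v\mid\mathcal L)\le R(v).
\]
By \eqref{eq:gR}, the variable $B_n=Z_n^{-1}\sum_{v\in\T_n}\hM_n(X_v)e^{g(v)}$ has mean at most $(n+1)n^5$. By Borel-Cantelli, almost surely $B_n\le n^8$ for large $n$. Jensen's inequality gives
\[
\bar g-H(\hM_n)\le\log B_n\le8\log n .
\]

\emph{Step 4: concentration.} For $k<n$, call $u\in\T_k$ \emph{large} if $N_u/Z_{k+1}\ge n^{-5}$. To compute $g(v')$, follow the line of $v'$ backwards, reading the steps and the numbers $\max(D_k,b)$, and stop at the first large ancestor. The last number read is $b$, whichever large ancestor is reached.

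Given $\mathcal L$, we couple this exploration with that of a line having the unconditional law \eqref{eq:line}. Declare failure at the start if $v'=v$; this has probability at most $n^{-5}$. Suppose that the two explorations agree down to generation $k+1$, have not stopped, and $v'_{k+1}\ne v_{k+1}$. Then the next steps can be taken equal. For the parents there are two cases.
\begin{itemize}
\item If $Z_{k+1}\le n^5$, every possible parent is large. Both explorations stop with the same reading.
\item If $Z_{k+1}>n^5$, the laws \eqref{eq:line} and \eqref{eq:second} differ by at most $1/Z_{k+1}<n^{-5}$ in total variation. Couple them optimally. Declare failure if the two parents differ, or if both equal $v_k$ and $v_k$ is not large. Each of these events has probability at most $n^{-5}$.
\end{itemize}
Unless a failure occurs, the two explorations return the same value of $g$. Hence
\[
\big|\E^*[g(v')\mid\mathcal L]-\E^*[g(v')]\big|\le(2n+1)n^{-5}\log Z_n ,
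\]
and therefore
\[
\operatorname{Var}^*(\bar g)=\operatorname{Cov}^*\big(g(v),g(v')\big)\le(2n+1)n^{-5}(\log Z_n)^2=O(n^{-2}).
\]
By Chebyshev's inequality and Borel-Cantelli, almost surely $|\bar g-\E^*[\bar g]|\le1$ for large $n$. Together with Steps 1--3, this proves the theorem.
\end{proof}

\section{R\'enyi entropies}\label{sec:renyi}

In this section $S_n(\alpha)=\sum_{x:M_n(x)>0}M_n(x)^\alpha$. For finite $\alpha\neq1$,
\begin{equation}\label{eq:renyi}
(1-\alpha)H_\alpha(\hM_n)=\log S_n(\alpha)-\alpha\log Z_n .
\end{equation}

\subsection{Orders above one}

\begin{proof}[Proof of Theorem \ref{thm:above}]
Every probability measure satisfies $(1-1/\alpha)H_\alpha\le H_\infty\le H_\alpha$. So the case $\alpha=\infty$ follows from the finite case by letting $\alpha\to\infty$ along the integers. Fix $1<\alpha<\infty$ and put
\[
r_\alpha=e^{-(1-1/\alpha)h_\alpha}=\lim_n\|\mu^{*n}\|_\alpha^{1/n}=\sup_n\|\mu^{*n}\|_\alpha^{1/n}.
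\]
By \eqref{eq:SH} and \eqref{eq:renyi}, it suffices to prove that, almost surely on $\cS$,
\begin{align}
\limsup_n\|M_n\|_\alpha^{1/n}&\le\max\big(\rho^{1/\min(\alpha,\gamma)},\rho r_\alpha\big),\label{eq:a}\\
\liminf_n\|M_n\|_\alpha^{1/n}&\ge\max\big(\rho^{1/\alpha},\rho r_\alpha\big),\label{eq:b}\\
\limsup_n\|M_n\|_\infty^{1/n}&\ge\rho^{1/\gamma},\label{eq:c}
\end{align}
and that \eqref{eq:c} holds with $\liminf$ under the additional tail assumption.

\emph{Proof of \eqref{eq:a}.} Fix $n$ and $\varepsilon>0$. For $u\in\T_k$, let $Z^u$ be its number of descendants in generation $n$. Let $M^u(x)$ be the number of these located at $X_ux$. Given the tree, $M^u(x)=\sum_wM^w(\zeta_w^{-1}x)$ is a sum of independent variables indexed by the children $w$ of $u$. Its mean is $Z^u\mu^{*(n-k)}(x)$. Apply Lemma \ref{lem:ros} and sum over $x$:
\[
\E\big[\|M^u\|_\alpha^\alpha\mid\T\big]\le(1+\varepsilon)\sum_w\E\big[\|M^w\|_\alpha^\alpha\mid\T\big]+C(Z^ur_\alpha^{n-k})^\alpha .
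\]
Iterating from the root, with $C\ge1$, gives
\begin{equation}\label{eq:iter}
\E\big[\|M_n\|_\alpha^\alpha\mid\T\big]\le C(1+\varepsilon)^n\sum_{k=0}^nr_\alpha^{\alpha(n-k)}\sum_{u\in\T_k}(Z^u)^\alpha .
\end{equation}

Let $1\le p\le\alpha$ satisfy $\E[N^p]<\infty$. Then $\E[Z_m^p]=O(\rho^{pm})$. This is clear for $p=1$. For $p>1$, choose $\varepsilon'>0$ with $(1+\varepsilon')\rho<\rho^p$ and condition on $Z_1$. Lemma \ref{lem:ros} gives the recursion
\[
\E[Z_{m+1}^p]\le(1+\varepsilon')\rho\,\E[Z_m^p]+C'\E[N^p]\rho^{pm},
\]
which implies the bound. By Markov's inequality and Borel-Cantelli, almost surely for all large $n$ and all $k\le n$,
\[
\sum_{u\in\T_k}(Z^u)^\alpha\le\Big(\sum_{u\in\T_k}(Z^u)^p\Big)^{\alpha/p}\le\big(n^3\rho^{k+p(n-k)}\big)^{\alpha/p}.
\]
Insert this in \eqref{eq:iter}, and apply Markov's inequality and Borel-Cantelli once more, given $\T$. We obtain
\[
\limsup_n\|M_n\|_\alpha^{1/n}\le(1+\varepsilon)\max(\rho^{1/p},\rho r_\alpha).
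\]
Now let $\varepsilon\downarrow0$ and $p\uparrow\min(\alpha,\gamma)$, taking $p=1$ if $\gamma=1$.

\emph{Proof of \eqref{eq:b}.} Write $S_n=S_n(\alpha)$. The bound $\rho^{1/\alpha}$ follows from $S_n\ge Z_n$. For the other bound, fix $L\ge1$, a finite set $F\subset G$ and $B>0$. For $v\in\T_n$ and $x\in F$, let $U_v(x)$ be the minimum of $B$ and the number of descendants of $v$ at $X_vx$ in generation $n+L$. Put $a_x=\E[U_v(x)]$. By monotone convergence we can choose $F$ and $B$ so that
\[
A:=\sum_{x\in F}a_x^\alpha\ge\tfrac12\rho^{\alpha L}\|\mu^{*L}\|_\alpha^\alpha .
\]
The function $t\mapsto t^\alpha$ is superadditive and lies above its tangents. Therefore
\[
S_{n+L}\ge\sum_{y\in G}\sum_{x\in F}\Big(\sum_{v:X_v=y}U_v(x)\Big)^\alpha
\ge AS_n+\alpha\sum_{v\in\T_n}M_n(X_v)^{\alpha-1}\sum_{x\in F}a_x^{\alpha-1}\big(U_v(x)-a_x\big).
\]
Given the process up to time $n$, the last sum over $v$ has independent centred terms. Its variance is at most $C\sum_yM_n(y)^{2\alpha-1}\le CS_n^{2-1/\alpha}$. By Chebyshev's inequality, the conditional probability that $S_{n+L}<AS_n/2$ is $O(S_n^{-1/\alpha})=O(Z_n^{-1/\alpha})$. This is summable on $\cS$. The conditional Borel-Cantelli lemma, applied in each residue class modulo $L$, gives $S_{n+L}\ge AS_n/2$ for all large $n$. Thus
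\[
\liminf_nS_n^{1/n}\ge4^{-1/L}\rho^\alpha\|\mu^{*L}\|_\alpha^{\alpha/L},
\]
and we let $L\to\infty$.

\emph{Proof of \eqref{eq:c}.} We may assume $\gamma<\infty$. Fix $p>\gamma$, $1<\sigma<\rho$ and $x$ with $\mu(x)>0$. Let $E_k$ be the event that some particle of generation $k$ has at least $\mu(x)\sigma^{k/p}/2$ children that take the step $x$. These children all occupy one site. For large $k$, a family of size greater than $\sigma^{k/p}$ has this property with probability at least $1/2$. Moreover, $Z_k\ge\sigma^k$ eventually on $\cS$. So the conditional probability of $E_k$ given the past is eventually at least
\[
1-e^{-s_k/2},\qquad s_k=\sigma^k\,\Pp(N>\sigma^{k/p}).
\]
Since $\E[N^p]=\infty$, we have $\sum_ks_k=\infty$, and $E_k$ occurs infinitely often. If $\log\Pp(N>t)/\log t\to-\gamma$, then $s_k$ grows exponentially, and $E_k$ occurs for all large $k$. Letting $p\downarrow\gamma$ and $\sigma\uparrow\rho$ finishes the proof.
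\end{proof}

\subsection{Orders below one}

\begin{proof}[Proof of Theorem \ref{thm:below}]
For $\beta\in[0,1]$ let
\[
\phi_n(\beta)=\E[e^{(1-\beta)I_{0,n}}]=\sum_{x:\mu^{*n}(x)>0}\mu^{*n}(x)^\beta=e^{n\Lambda(\beta)+o(n)} .
\]
If $\alpha\le\beta\le1$, then $S_n(\alpha)\le S_n(\beta)$, and concavity gives $\E[S_n(\beta)]\le\rho^{\beta n}\phi_n(\beta)$. By Borel-Cantelli, almost surely
\begin{equation}\label{eq:up}
\limsup_nn^{-1}\log S_n(\alpha)\le\beta\lambda+\Lambda(\beta).
\end{equation}
Now let $\Lambda$ be differentiable at $\beta\in(0,1)$. Put $a=-\Lambda'(\beta)$ and $d=(1-\beta)a-\Lambda(\beta)$. We claim that, almost surely on $\cS$,
\begin{equation}\label{eq:low}
\liminf_nn^{-1}\log S_n(\alpha)\ge\ell:=\lambda-d-(1-\alpha)(\lambda-a)_+ .
\end{equation}

We first check that the claim implies the theorem. Recall that a convex function is differentiable on a dense set. In case (i), convexity gives $a\ge h_\beta\ge h\ge\lambda$, so $\ell=\lambda-d\to\lambda$ as $\beta\uparrow1$. In case (ii), we have $a\le\lambda$ for $\beta>\alpha$, so $\ell=\alpha\lambda+\Lambda(\beta)+(\beta-\alpha)a\to\alpha\lambda+\Lambda(\alpha)$ as $\beta\downarrow\alpha$. In case (iii), $\ell=\beta\lambda+\Lambda(\beta)$. Each value matches \eqref{eq:up}, and \eqref{eq:renyi} gives the stated limits.

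It remains to prove \eqref{eq:low}. We may assume $d<\lambda$, since otherwise $\ell\le0$. Fix a small $\delta>0$ and let
\[
\Gamma_n=\{|I_{k,n}-a(n-k)|\le\delta n\text{ for all }k\le n\}.
\]
Let $\widetilde\Pp$ have density $e^{(1-\beta)I_{0,n}}/\phi_n(\beta)$ with respect to the law of the walk. Since $I_{0,n}\le I_{0,k}+I_{k,n}$, for small fixed $|t|$ and uniformly in $k$,
\[
\widetilde\E[e^{tI_{k,n}}]\le\frac{\phi_k(\beta)\phi_{n-k}(\beta-t)}{\phi_n(\beta)}=e^{(n-k)(\Lambda(\beta-t)-\Lambda(\beta))+o(n)} .
\]
As $\Lambda(\beta-t)-\Lambda(\beta)=at+o(t)$, Chernoff's bound and a union bound over $k$ give $\widetilde\Pp(\Gamma_n)\to1$. Undoing the tilt gives the first inequality below, and Markov's inequality gives the second:
\[
\Pp(\Gamma_n)\ge e^{-(d+\delta)n+o(n)},\qquad
\Pp\big(I_{k,n}\ge a(n-k)-\delta n\big)\le e^{-d(n-k)+\delta n+o(n)} .
\]

Suppose first that $N$ is bounded. Let $U(x)$ count the particles of generation $n$ at $x$ whose path satisfies $\Gamma_n$. Put $U=\sum_xU(x)$ and $V=\sum_xU(x)^2$, so that $\E[U]=\rho^n\Pp(\Gamma_n)\ge e^{(\lambda-d-\delta)n+o(n)}$. The expected number of pairs in $\T_n$ whose last common ancestor lies in generation $k$ is $O(\rho^{2n-k})$. For such a pair, condition on the path of the first particle and suppose that it satisfies $\Gamma_n$. The second particle then satisfies $\Gamma_n$ with probability at most $e^{-d(n-k)+\delta n+o(n)}$. It ends at the same site with probability at most $e^{-a(n-k)+\delta n}$. Summing over $k$,
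\[
\E[U^2]\le\E[U]^2e^{2\delta n+o(n)},\qquad\E[V]\le\E[U]\,e^{((\lambda-a)_++\delta)n+o(n)} .
\]
By the Paley-Zygmund and Markov inequalities, for large $n$ the event $\{U\ge\E[U]/2,\ V\le e^{3\delta n}\E[V]\}$ has probability at least $e^{-3\delta n}$. On it, Jensen's inequality gives
\[
S_n(\alpha)\ge\sum_{x:U(x)>0}U(x)^\alpha\ge U(V/U)^{\alpha-1}\ge e^{(\ell-6\delta)n}.
\]

For general $N$, keep at most $K$ children of each particle. This can only decrease $S_n(\alpha)$, and $\ell$ is continuous in $\lambda$. Taking $K$ large, we get $\Pp(S_n(\alpha)\ge e^{(\ell-7\delta)n})\ge e^{-3\delta n}$ for all large $n$. Finally let $m=\lceil4\delta n/\lambda\rceil$, so that $Z_m=e^{4\delta n+o(n)}$ on $\cS$. The particles of generation $m$ start independent copies of the process. Hence, given the first $m$ generations, the probability that $S_n(\alpha)<e^{(\ell-7\delta)(n-m)}$ is at most $\exp(-e^{-3\delta n}Z_m)$. Apply Borel-Cantelli on the events $\{Z_m\ge e^{7\delta n/2}\}$ and let $\delta\downarrow0$. This proves \eqref{eq:low}.
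\end{proof}

\subsection*{Comments and open questions}

\textbf{Second order terms.} In \cite{BKKS} it is asked whether the centred and rescaled entropy has a nondegenerate limit law. By Theorem \ref{thm:general}(ii), when $\E[N^{1+\varepsilon}]<\infty$ this cannot happen on any scale of larger order than $\log n$. On such scales the question reduces to the asymptotics of the deterministic sequence $\mathcal E_n$. We do not know the true size of the fluctuations.

\textbf{Corners of $\Lambda$.} If $\Lambda$ has a corner in $(\alpha,1)$, Theorem \ref{thm:below} leaves out an interval of values of $\rho$. The bounds \eqref{eq:up} and \eqref{eq:low} still hold there, but we do not know whether $H_\alpha(\hM_n)/n$ converges.

\textbf{Infinite mean.} We have not treated $\rho=\infty$. Steps 1--3 in the proof of Theorem \ref{thm:formula} remain valid in that case, but \eqref{eq:SH} and Lemma \ref{lem:families} do not. For which offspring laws of infinite mean does $H(\hM_n)/n$ converge to $h$?

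\end{document}
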